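# A short proof of the stratified homotopy hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Haine's stratified homotopy hypothesis, for arbitrary posets and also when the poset varies. No result about stratified spaces is assumed, and no model structure is constructed. The one geometric step is excision for homotopy links. We prove it by exhibiting the excision map as a homotopy retract of an ordinary, unstratified excision map.

## 1. The theorem, earlier proofs, and what is new

Let $P$ be a poset, topologized so that the open sets are the upward closed sets. We also write $P$ for its nerve. A *stratified space* is a space $T$ over $P$. Its *strata* are the fibres $T_p$, and a *stratified map* is a map over $P$.

A simplex $J=(r_0\le\dots\le r_m)$ of $P$ defines a simplex $\Delta^J$ over $P$, whose $k$-th vertex has *label* $r_k$. We stratify $|\Delta^J|$ by sending a point to the largest label at which it has a nonzero barycentric coordinate. Extending by colimits gives an adjunction
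$$|-|:\mathrm{sSet}_{/P}\rightleftarrows \mathrm{Top}_{/P}:\mathrm{Sing}_P .$$
Let $\mathrm{Lk}_J(T)$ be the space of stratified maps $|\Delta^J|\to T$, with the compact-open topology. For $J=(p)$ this is a stratum, and for $J=(p<q)$ it is a *link*.

Call $T$ *admissible* if $\mathrm{Sing}_PT$ is a quasicategory. Let $\mathrm{Top}^{\mathrm{ex}}_{/P}$ be the category of numerically generated admissible spaces. Let $W$ be the class of its maps that induce weak homotopy equivalences on all strata and links. Let $\mathrm{Str}_P\subset \mathrm{Cat}_{\infty/P}$ be the full subcategory of conservative functors to $P$.

**Main Theorem** (Haine [Ha, Theorem 0.1.1 and §3.3]). *For every poset $P$, the functor $\mathrm{Sing}_P$ induces an equivalence of $\infty$-categories*
$$\mathrm{Top}^{\mathrm{ex}}_{/P}[W^{-1}]\xrightarrow{\ \simeq\ }\mathrm{Str}_P .$$
*The same holds when the poset varies. In that version the morphisms are commutative squares, maps in $W$ must also be isomorphisms on posets, and the target is the full subcategory $\mathrm{Str}\subset\mathrm{Fun}([1],\mathrm{Cat}_\infty)$ of conservative functors to posets.*

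Our proof applies unchanged to any full subcategory of admissible topological spaces that contains the admissible cell complexes of §2.

### Earlier proofs

The theorem answers a conjecture of Ayala, Francis and Rozenblyum [AFR]. Haine's argument combines Douteau's model structure and Quillen equivalence [D1, D2], the description of $\mathrm{Str}_P$ by décollages [BGH], the Joyal–Tierney comparison with complete Segal spaces [JT], and a new simplicial model structure on $\mathrm{sSet}_{/P}$.

Passing from all stratified spaces to admissible ones needs care, because the localization of a full subcategory need not be full in the localization. The most complete treatment is Waas's series [W1, W2, W3], which builds on Douteau–Waas [DW]. Waas constructs a semi-model structure whose fibrant objects are the admissible spaces and shows that $\mathrm{Sing}_P$ is a Quillen equivalence.

The geometric input to that series is an excision theorem: on cell complexes, $\mathrm{Lk}_J$ takes cell attachments to homotopy pushouts [W1, Main Result B]. Its proof develops standard neighbourhood systems, proves a universality theorem for them, and constructs subdivisions of cell complexes compatible with the attaching maps. It then identifies each $\mathrm{Lk}_J$, up to weak equivalence, with a stratum of a subcomplex of such a subdivision.

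### What is new

The contribution is the proof, which simplifies the known ones in three ways.

1. **Excision follows from a retract argument (§3).** We never subdivide a complex or construct a model for its links. We only show that a link is a homotopy *retract* of an open subset of a stratum. Any sufficiently small subset of the appropriate form will do, so compatibility with attaching maps comes from taking preimages. A single formula, (2) below, gives both the retraction and the homotopy needed to extend it over a new cell.
2. **The diagonal of a bisimplicial set carries excision over to quasicategories (§4).** This replaces Douteau's theorem, décollages and the stratified model structures.
3. **The inverse functor and its natural weak equivalences are written down inside the admissible spaces (§5).** No transfer theorem is needed, and the same construction handles varying posets.

Several ideas are borrowed. The strategy of controlling horn attachments by excision is Waas's. Our tubes and controlled sections are pared-down forms of his neighbourhood systems and "aspires" [W1], which extend Quinn's nearly stratum-preserving deformation retractions [Q]. Lemma 2 is the locality principle of [DW, W1], and versions of Proposition 7 appear in [DW, W3]. Everything we need of these is proved below.

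## 2. Conventions and standard facts

**Cell complexes.** A *cell attachment* is a pushout $T\cup_f|\Delta^J|$ along an arbitrary stratified map $f:|\partial\Delta^J|\to T$. A *cell complex* is built from $\emptyset$ by a transfinite sequence of cell attachments. Every $|X|$ is one. The underlying space is an ordinary cell complex. So it is numerically generated, its finite subcomplexes are compact and metrizable, and each compact subset lies in a finite subcomplex [Hi, §4].

**Homotopy pushouts.** Write $\mathrm{Cyl}(B\leftarrow A\to D)$ for the double mapping cylinder, with $A\times\{0\}$ glued to $B$ and $A\times\{1\}$ glued to $D$. We use these classical facts.

- Three weak equivalences between the terms of two spans, commuting with the spans up to given homotopies, induce a weak equivalence of cylinders.
- If $A\to D$ is a closed cofibration, the map from the cylinder to the pushout is a homotopy equivalence.
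- The ordinary singular complex functor preserves homotopy pushouts. Homotopy pushouts of simplicial sets are stable under filtered colimits.

**Quasicategories over $P$.** For $X,Y\in\mathrm{sSet}_{/P}$, let $\mathrm{Map}(X,Y)$ have as $k$-simplices the maps $X\times\Delta^k\to Y$ over $P$. By adjunction,
$$\mathrm{Map}(\Delta^J,\mathrm{Sing}_PT)=\mathrm{Sing}\,\mathrm{Lk}_J(T).\tag{1}$$
Let $\mathcal Q_P$ be the ordinary category of quasicategories with a conservative functor to $P$. Equivalently, the fibres are Kan complexes. It contains $\mathrm{Sing}_PT$ for every admissible $T$.

The following are immediate from the basic theory of quasicategories [C, Chapter 3] and the localization result quoted in (Q3).

**(Q1)** For $C\in\mathcal Q_P$, the functor $\mathrm{Map}(-,C)$ sends monomorphisms to Kan fibrations between Kan complexes, and inner horn inclusions to trivial fibrations. Indeed, objectwise invertible natural transformations are invertible. So $\mathrm{Map}(X,C)$ is a fibre of the map from $\mathrm{Fun}(X,C)^{\simeq}$ to the discrete set $\mathrm{Fun}(X,P)^{\simeq}$, and $\mathrm{Fun}(-,C)^\simeq$ has the stated properties.

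**(Q2)** A map in $\mathcal Q_P$ is an equivalence of quasicategories if and only if it is a homotopy equivalence over $P$, because all isomorphisms in $P$ are identities. This holds if and only if it induces weak equivalences on $\mathrm{Map}(\Delta^J,-)$ for all $J=(p)$ and $J=(p<q)$. Indeed, the fibres of $\mathrm{Map}(\Delta^{(p<q)},C)\to C_p\times C_q$ are mapping spaces of $C$, so the condition says that the map is fully faithful and essentially surjective.

**(Q3)** The localization of $\mathcal Q_P$ at its equivalences is $\mathrm{Str}_P$. In general, if a Kan-enriched category has cotensors with $\Delta^1$, then its coherent nerve is the localization of its underlying category at the homotopy equivalences [L, Proposition 1.3.4.7, dualized]. Here the cotensor is $\mathrm{Fun}(\Delta^1,C)\times_{\mathrm{Fun}(\Delta^1,P)}P$. The coherent nerve is $\mathrm{Str}_P$, by the description of mapping spaces in (Q1). When the poset varies, the mapping spaces become disjoint unions over the maps of posets, and the same argument gives $\mathrm{Str}$.

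## 3. Excision for links

Fix a chain $I=(p_0<\dots<p_n)$, and put $q=p_n$ and $F=\mathrm{Lk}_I$. Until Corollary 5 all stratified spaces are finite cell complexes. In particular they are metrizable, and $F(T)$ has the topology of uniform convergence.

Replace the barycentric coordinates $t_j$ on $|\Delta^I|$ by $s_j=t_j+\dots+t_n$. This identifies it with
$$S=\{s: 1=s_0\ge s_1\ge\dots\ge s_n\ge0\}.$$
A point $s$ lies in stratum $p_i$ when $s_i$ is its last nonzero coordinate. Let
$$S^i=\{s\in S:s_0=\dots=s_i=1\}$$
be the face spanned by the vertices $i,\dots,n$. The last vertex is $\mathbf 1=(1,\dots,1)$, and $e:F(T)\to T_q$ denotes evaluation there.

A **tube** in $T$ is a set
$$N=T_q\cap U_0\cap\dots\cap U_{n-1},\qquad U_i\supset T_{p_i}\text{ open in }T.$$
Preimages of tubes under stratified maps are tubes. If $A\subset T$ is closed, each tube in $A$ is the intersection of $A$ with a tube in $T$: add $T\setminus A$ to each $U_i$. Put
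$$F(T;N)=\{\sigma\in F(T):\sigma(S_q)\subset N\}.$$

For $\sigma_k\in F(T)$ and $x\in T_{p_i}$, write $\sigma_k\rightsquigarrow x$ if $\sigma_k|_{S^i}$ converges uniformly to the constant map at $x$. A **controlled section** on a tube $N$ is a continuous map $R:N\to F(T)$ such that, for $0\le i\le n$,
$$z_k\in N,\quad z_k\to x\in T_{p_i}\quad\Longrightarrow\quad R(z_k)\rightsquigarrow x .$$
For $i=n$ this says exactly that $eR(z)=z$. Controlled sections restrict to smaller tubes.

For example, when $n=1$, a controlled section chooses an exit path from $T_{p_0}$ to each $z\in N$, and the path becomes short as $z$ approaches $T_{p_0}$.

**Lemma 1.** *Let $D=|\Delta^J|$ have largest label $q$, and let $N$ be a tube in $D$. There is a controlled section $\rho$ on some tube $M\subset D$ such that each $\rho(z)$ belongs to $F(D;N)$ and has image in the smallest face containing $z$.*

*Proof.* If some $p_i$ is not a label of $D$, take $M=\emptyset$. Otherwise we take an affine simplex ending at $z$ and squeeze it into $N$.

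Let $O_i\subset D$ be the open set where some barycentric coordinate labelled $p_i$ is nonzero. For $z\in O_i$ and $j\ge i$, define $v_j(z)$ by setting the coordinates with labels $>p_j$ to zero and rescaling. These maps are continuous, $v_n(z)=z$, and $v_i(z)\in D_{p_i}$. If $z\in D_{p_i}$, then $v_j(z)=z$ for all $j\geq i$.

Let $U_0,\dots,U_{n-1}$ define $N$. The function $\varepsilon_i(w)=\min\{1,\mathrm{dist}(w,D\setminus U_i)\}$ is continuous, and positive on $D_{p_i}$. So the sets
$$V_i=\{z\in O_i:\ |v_j(z)-v_i(z)|<\varepsilon_i(v_i(z))\text{ for all }j>i\}\qquad(i<n)$$
are open neighbourhoods of $D_{p_i}$. They define a tube $M$.

For $z\in M$ and $s\in S$, write $v_j=v_j(z)$. Set $c_0=1$ and $w_0=v_0$, and define recursively
$$c_{j+1}=\min\Big\{s_{j+1},\ c_j,\ \frac{\varepsilon_j(w_j)}{\varepsilon_j(v_j)}\Big\},\qquad w_{j+1}=w_j+c_{j+1}(v_{j+1}-v_j).$$
Put $\rho(z)(s)=w_n$. This is continuous in $(z,s)$.

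The point $w_j$ is a convex combination of $v_0,\dots,v_j$ in which $v_j$ has weight $c_j$. So it lies in the smallest face containing $z$, and it lies in $D_{p_j}$ if $c_j>0$. By induction, $c_j>0$ exactly when $s_j>0$. Hence $\rho(z)$ is stratified.

For $s\in S_q$ and $i<n$, setting $c_{n+1}=0$, we have
$$|w_n-w_i|=\Big|\sum_{j>i}(c_j-c_{j+1})(v_j-v_i)\Big|<c_{i+1}\,\varepsilon_i(v_i)\le\varepsilon_i(w_i).$$
Thus $w_n\in U_i$, and $\rho(z)\in F(D;N)$.

Finally, if $s\in S^i$, then $c_j=1$ and $w_j=v_j$ for $j\le i$. So $\rho(z)(S^i)$ lies in the convex hull of $v_i(z),\dots,v_n(z)$. All these points tend to $x$ as $z\to x\in D_{p_i}$, which proves control. ∎

**Lemma 2.** *For every tube $N\subset T$, the inclusion $F(T;N)\to F(T)$ is a weak equivalence.*

*Proof.* Let $K$ be a disc and $g:(K,\partial K)\to(F(T),F(T;N))$ a map of pairs. Let the sets $U_i$ define $N$. Since $K$ is compact, the sets
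$$\{s\in S:g(k)(s)\in U_i\text{ for all }k\in K\}$$
are open, and they define a tube $V\subset S$.

Every tube in $S$ is nonempty, because each $S_{p_i}$ with $i<n$ lies in the closure of $S_{p_{i+1}}$. So Lemma 1 with $D=S$ provides some $\theta\in F(S;V)$. The strata of $S$ are convex, so
$$g_u(k)=g(k)\circ\big((1-u)\,\mathrm{id}+u\theta\big)$$
is a homotopy of maps of pairs. It ends in $F(T;N)$. ∎

**Lemma 3.** *Let $R$ be a controlled section on $N\subset T$. There is a homotopy $\Gamma_u:F(T;N)\to F(T)$ from the inclusion to $Re$ such that $e\Gamma_u=e$ and*
$$\sigma_k\rightsquigarrow x\quad\Longrightarrow\quad\Gamma_{u_k}(\sigma_k)\rightsquigarrow x\quad\text{for any }u_k\in[0,1].$$
*In particular, $Re:F(T;N)\to F(T)$ is a weak equivalence.*

*Proof.* Put $\Gamma_0(\sigma)=\sigma$. For $u>0$, taking maxima and minima coordinatewise, put
$$\Gamma_u(\sigma)(s)=R\big(\sigma(\max(s,u))\big)\big(\min(s/u,1)\big).\tag{2}$$
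This is defined because $\max(s,u)\in S_q$. It is stratified because $\min(s/u,1)$ lies in the same stratum as $s$. Clearly $\Gamma_1=Re$ and $e\Gamma_u=e$.

Continuity is in question only at $u=0$. Let $(\sigma_k,u_k,s^{(k)})\to(\sigma,0,s)$ with $u_k>0$ and $s\in S_{p_i}$. Then $\sigma_k(\max(s^{(k)},u_k))\to\sigma(s)\in T_{p_i}$. Since $s_i>0$, the point $\min(s^{(k)}/u_k,1)$ eventually lies in $S^i$. By control, (2) tends to $\sigma(s)$.

If $s\in S^i$, both $\max(s,u)$ and $\min(s/u,1)$ lie in $S^i$. So control of $R$ also gives the stated implication. The last assertion follows from Lemma 2. ∎

**Theorem 4.** *Every finite cell complex $T$ has a controlled section on some tube. For every cell attachment $T'=T\cup_fD$, with $A=\partial D$, the natural map*
$$\mu:E=\mathrm{Cyl}\big(F(T)\leftarrow F(A)\to F(D)\big)\longrightarrow F(T')$$
*is a weak equivalence.*

*Proof.* We use induction on the number of cells, starting from the empty complex. Assume that $T$ has a controlled section $R$ on a tube $N$, and let $\Gamma$ be its homotopy from Lemma 3. We show that $T'$ has a controlled section and that $\mu$ is a weak equivalence. Let $\chi:D\to T'$ be the characteristic map.

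Suppose first that the largest label of $D$ is not $q$. Then $T'_q=T_q$ and $D_q=A_q$. Since $S_q$ is dense in $S$, while $T\subset T'$ and $A\subset D$ are closed, we get $F(T')=F(T)$ and $F(D)=F(A)$. So $\mu$ is a homotopy equivalence, and $R$ is still a controlled section for $T'$.

From now on the largest label of $D$ is $q$.

*Step 1: ordinary excision for tubes.* Extend the tube $f^{-1}N\subset A$ to a tube in $D$ and apply Lemma 1. We get a controlled section $\rho$ on a tube $M\subset D$ such that
$$\rho(a)\in F(A)\quad\text{and}\quad f\rho(a)\in F(T;N)\qquad\text{for }a\in M\cap A.$$
If the sets $U_i$ define $N$ and the sets $V_i$ define $M$, then the open sets
$$T'\setminus\big((T\setminus U_i)\cup\chi(D\setminus V_i)\big)$$
define a tube $N'\subset T'$. Let $N_T,N_A,N_D$ be its preimages in $T,A,D$. Then $N_T\subset N$ and $N_D\subset M$.

Since $T\sqcup D\to T'$ is a closed map, $N'$ is the pushout $N_T\cup_{N_A}N_D$. The set $N_D$ is open in $D$, so it is a manifold with boundary $N_A$, and $N_A\subset N_D$ is a closed cofibration. Therefore
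$$\kappa:Z=\mathrm{Cyl}(N_T\leftarrow N_A\to N_D)\longrightarrow N'$$
is a homotopy equivalence.

We need a homotopy inverse that moves points very little near the lower strata. Let $b$ be the barycentre of $D$. For $y\in N_D\setminus\{b\}$, let $a(y)\in A$ be its radial projection from $b$, and set
$$\delta(y)=\mathrm{dist}\big(y,\{b\}\cup(D\setminus N_D)\big),\qquad t(y)=\min\{2,\ 3|y-a(y)|/\delta(y)\},$$
$$\bar y=a(y)+\max\{0,t(y)-1\}\,(y-a(y)).$$
Near $b$ we have $t(y)=2$ and $\bar y=y$, and we use these values at $b$ if $b\in N_D$. Always $|\bar y-y|\le\delta(y)$, and the segment from $\bar y$ to $y$ lies in $N_D$.

Define $\lambda:N'\to Z$ as the identity on $N_T$ and by
$$\lambda(\chi(y))=\begin{cases}(\bar y,t(y))\in N_A\times[0,1],&t(y)\le1,\\ \bar y\in N_D,&t(y)\ge1.\end{cases}$$
Let $\omega(z)$ be the following path in $N'$ from $\kappa\lambda(z)$ to $z$. It is constant for $z\in N_T$, and for $z=\chi(y)$ it is the image of the linear path from $\bar y$ to $y$. The definitions agree over $N_A$, so $\lambda$ and $\omega$ are continuous.

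*Step 2: gluing the sections.* Define $\bar R:Z\to E$ to be $R$ on $N_T$ and $\rho$ on $N_D$. On $N_A\times[0,1]$ put
$$\bar R(a,t)=\begin{cases}\Gamma_{1-2t}(f\rho(a))\in F(T),&t\le\frac12,\\ (\rho(a),2t-1)\in F(A)\times[0,1],&t\ge\frac12.\end{cases}$$
The pieces agree because $\Gamma_1(f\rho(a))=R(f(a))$. Also $e\mu\bar R=\kappa$.

So $\tau=\mu\bar R\lambda:N'\to F(T')$ assigns to $z$ a simplex with last vertex $\kappa\lambda(z)$. We drag that vertex along $\omega(z)$. For $h\in[0,1]$, put
$$R'_h(z)(s)=\begin{cases}\tau(z)\big(\min((1+h)s,1)\big),&(1+h)s_n\le1,\\ \omega(z)\big((1+h)s_n-1\big),&(1+h)s_n\ge1.\end{cases}$$
This is a homotopy of maps $N'\to F(T')$ from $\tau$ to a map $R'=R'_1$ with $eR'(z)=z$.

We claim that $R'$ is controlled. Let $z_k\to x\in T'_{p_i}$ with $i<n$. The set $R'(z)(S^i)$ lies in the union of $\tau(z)(S^i)$ and the image of $\omega(z)$. So it suffices to show that $\tau(z_k)\rightsquigarrow x$ and that $\omega(z_k)\to x$ uniformly. By passing to subsequences, we need only consider two cases.

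- All $z_k$ lie in $N_T$. Then $\tau(z_k)=R(z_k)\rightsquigarrow x$, and $\omega(z_k)$ is constant at $z_k$.
- We have $z_k=\chi(y_k)$ with $y_k\to y\in D$. Then $\chi(y)=x$, so $y\in D_{p_i}$ and $y\notin N_D$. Hence $\delta(y_k)\to0$ and $\bar y_k\to y$. It follows that $\omega(z_k)\to x$ and $\chi\rho(\bar y_k)\rightsquigarrow x$. Each $\tau(z_k)$ is either $\chi\rho(\bar y_k)$ or $\Gamma_{u_k}(f\rho(\bar y_k))$ for some $u_k$. So $\tau(z_k)\rightsquigarrow x$ by Lemma 3.

Thus $T'$ has a controlled section.

*Step 3: the retract argument.* Put $E_0=\mathrm{Cyl}\big(F(T;N_T)\leftarrow F(A;N_A)\to F(D;N_D)\big)$. Let $\bar e:E_0\to Z$ be induced by evaluation at $\mathbf 1$, and let $\mu_0$ be the natural map to $F(T';N')$. Consider
$$\begin{array}{ccccc}
E_0&\xrightarrow{\ \bar e\ }&Z&\xrightarrow{\ \bar R\ }&E\\
{\scriptstyle\mu_0}\big\downarrow&&{\scriptstyle\kappa}\big\downarrow&&\big\downarrow{\scriptstyle\mu}\\
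F(T';N')&\xrightarrow{\ e\ }&N'&\xrightarrow{\ R'\ }&F(T').
\end{array}$$
Work in the homotopy category of spaces, with weak equivalences inverted. The left square commutes strictly. The right square commutes because $R'\simeq\mu\bar R\lambda$ and $\lambda$ is inverse to $\kappa$.

The bottom composite is invertible by Lemma 3. The top composite is the map of cylinders induced by $Re$, $\rho e$ and $\rho e$, together with a homotopy. It is invertible by Lemma 3 applied to $T$, $A$ and $D$.

Since $\kappa$ is invertible, the right square shows that $\mu$ has a right inverse, and the left square shows that $\mu_0$ has a left inverse. By Lemma 2, the inclusions $E_0\to E$ and $F(T';N')\to F(T')$ are weak equivalences, and they identify $\mu_0$ with $\mu$. So $\mu$ is invertible, and hence is a weak equivalence. ∎

**Corollary 5.** *Let $T'=T\cup_fD$ be a cell attachment to any cell complex $T$. For every simplex $J$ of $P$, the functor $\mathrm{Map}(\Delta^J,\mathrm{Sing}_P(-))$ takes the attaching square to a homotopy pushout.*

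*Proof.* Let $I$ be $J$ with repetitions removed. The strata of $|\Delta^J|$ are convex, so the collapse $|\Delta^J|\to|\Delta^I|$ is a stratified homotopy equivalence. Hence $\mathrm{Lk}_J$ and $\mathrm{Lk}_I$ are naturally homotopy equivalent. For finite $T$, apply (1) and Theorem 4. For general $T$, compactness shows that the square is the filtered colimit of the squares for the finite subcomplexes containing the image of $f$. ∎

## 4. From links to quasicategories

Call a map in $\mathrm{sSet}_{/P}$ a **$P$-equivalence** if $\mathrm{Map}(-,C)$ takes it to a homotopy equivalence for every $C\in\mathcal Q_P$. Call a square **$P$-cocartesian** if each such $\mathrm{Map}(-,C)$ takes it to a homotopy pullback.

By (Q1) and the usual properties of homotopy pullbacks and towers of Kan fibrations:

- Inner horn inclusions are $P$-equivalences, and pushouts along monomorphisms are $P$-cocartesian.
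- $P$-cocartesian squares satisfy the pasting law and the gluing lemma. In such a square, a cobase change of a $P$-equivalence is a $P$-equivalence.
- A termwise $P$-equivalence between continuous well-ordered chains of monomorphisms induces a $P$-equivalence on the unions.

By Yoneda's lemma in the homotopy category, a $P$-equivalence between objects of $\mathcal Q_P$ is an equivalence.

**Lemma 6.** *A map in $\mathrm{sSet}_{/P}$ that every $\mathrm{Map}(\Delta^J,-)$ takes to a weak homotopy equivalence is a $P$-equivalence. A square that every $\mathrm{Map}(\Delta^J,-)$ takes to a homotopy pushout is $P$-cocartesian.*

*Proof.* Bisimplicial sets form a simplicial model category under the Reedy structure, with monomorphisms as cofibrations and levelwise weak equivalences [GJ, §IV.3]. Slice it over $P$, regarded as levelwise discrete. In the slice, every object is cofibrant, and weak equivalences and homotopy pushouts are detected on the fibres over the simplices $J$.

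The diagonal functor $d$ from this slice to $\mathrm{sSet}_{/P}$ has a simplicial right adjoint $\nu$, given by
$$(\nu X)_m=\coprod_{J\in P_m}\mathrm{Map}(\Delta^J,X).$$
For $C\in\mathcal Q_P$, the object $\nu C$ is fibrant in the slice. Indeed, its relative matching maps are sums of the Kan fibrations $\mathrm{Map}(\Delta^J,C)\to\mathrm{Map}(\partial\Delta^J,C)$. Since $\mathrm{Map}(dY,C)=\mathrm{Map}(Y,\nu C)$, the functor $d$ takes weak equivalences to $P$-equivalences and homotopy pushouts to $P$-cocartesian squares.

It now suffices to show that the counit $d\nu X\to X$ is a homotopy equivalence over $P$. An $m$-simplex of $d\nu X$ is a map $\xi:\Delta^m\times\Delta^m\to X$ whose composite to $P$ depends only on the first variable. The counit restricts $\xi$ to the diagonal. It has a section, given by precomposing with the first projection. The resulting self-map of $d\nu X$ is precomposition with $(i,j)\mapsto(i,i)$.

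If $g_0\le g_1$ are two of the three functions $i$, $j$, $\max(i,j)$, then
$$(\xi,\ \alpha:[m]\to[1])\longmapsto \xi\circ\big((i,j)\mapsto(i,g_{\alpha(i)}(i,j))\big)$$
is a homotopy $d\nu X\times\Delta^1\to d\nu X$ over $P$. Since $i\le\max(i,j)\ge j$, two such homotopies connect that self-map to the identity. ∎

A **horn extension** is a transfinite composite of pushouts of maps $|\Lambda^J_k|\to|\Delta^J|$, where $\Lambda_k^J$ is an inner horn.

**Proposition 7.**

(a) *For every $X\in\mathrm{sSet}_{/P}$, the unit $X\to\mathrm{Sing}_P|X|$ is a $P$-equivalence.*

(b) *If $B$ is a cell complex and $B\to B'$ is a horn extension, then $\mathrm{Sing}_PB\to\mathrm{Sing}_PB'$ is a $P$-equivalence.*

*Proof.* By Corollary 5 and Lemma 6, $\mathrm{Sing}_P$ takes cell attachments to cell complexes to $P$-cocartesian squares. By compactness, it preserves the unions at limit stages of the construction of a cell complex.

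(a) First let $X=\Delta^J$, and let $K$ be any simplex of $P$. If some label of $K$ does not occur in $J$, then $\mathrm{Map}(\Delta^K,\Delta^J)$ and $\mathrm{Lk}_K(|\Delta^J|)$ are both empty. Otherwise both are contractible. The first is the nerve of a poset with a least element, namely the map sending each vertex to the first vertex with the same label. The second is nonempty and convex. So Lemma 6 proves (a) for simplices.

For finite-dimensional $X$, use induction on the dimension. Attach the top-dimensional simplices one at a time, using the gluing lemma at successor stages and unions at limit stages. For general $X$, take the union of the skeleta.

(b) It suffices to treat one pushout $B'=B\cup_{|\Lambda^J_k|}|\Delta^J|$. Each inclusion in $|\Lambda^J_k|\subset|\partial\Delta^J|\subset|\Delta^J|$ attaches one cell, and so does its pushout along the map to $B$. By the pasting law, $\mathrm{Sing}_P$ therefore takes the square defining $B'$ to a $P$-cocartesian square. The map $\mathrm{Sing}_P|\Lambda^J_k|\to\mathrm{Sing}_P|\Delta^J|$ is a $P$-equivalence by (a), and hence so is its cobase change. ∎

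## 5. Proof of the Main Theorem

Inner horns in $P$ have unique fillers. So a stratified space is admissible exactly when it has the extension property for all realized inner horn inclusions over $P$. In particular, the terminal stratified space $P$ is admissible.

Let $g:|X|\to T$ be a stratified map with $T$ admissible. We apply Quillen's small object argument. Start with $B_0=|X|$. Form $B_{m+1}\to T$ by attaching to $B_m$ one copy of $|\Delta^J|$ for each commutative square
$$\begin{array}{ccc}|\Lambda^J_k|&\longrightarrow&B_m\\ \big\downarrow&&\big\downarrow\\ |\Delta^J|&\longrightarrow&T\end{array}$$
with $\Lambda^J_k$ an inner horn. Put $G(g)=\operatorname{colim}_mB_m$. This gives a factorization $|X|\to G(g)\to T$, functorial in $g$, whose first map is a horn extension.

The cell complex $G(g)$ is admissible. Indeed, an inner horn in it lies in some $B_m$ by compactness. Its image in $T$ has a filler, so it has a filler in $B_{m+1}$.

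By Proposition 7, the map
$$X\longrightarrow\mathrm{Sing}_PG(g)\tag{3}$$
is a $P$-equivalence. If $X\in\mathcal Q_P$, it is therefore an equivalence.

Now define
$$L:\mathcal Q_P\to\mathrm{Top}^{\mathrm{ex}}_{/P},\qquad LX=G(|X|\to P).$$
Then (3) is a natural equivalence $X\to\mathrm{Sing}_PLX$. By (1) and (Q2), $W$ consists exactly of the maps that $\mathrm{Sing}_P$ takes to equivalences. So $L$ takes equivalences into $W$.

For $T\in\mathrm{Top}^{\mathrm{ex}}_{/P}$, let $\epsilon_T:|\mathrm{Sing}_PT|\to T$ be the counit. The factorization, and its functoriality along $T\to P$, give natural maps of admissible spaces
$$T\longleftarrow G(\epsilon_T)\longrightarrow L\,\mathrm{Sing}_PT.\tag{4}$$
Apply $\mathrm{Sing}_P$ and precompose with the equivalence $\mathrm{Sing}_PT\to\mathrm{Sing}_PG(\epsilon_T)$ from (3). The left map becomes the identity, and the right map becomes another instance of (3). By two-out-of-three, both maps in (4) lie in $W$.

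Thus $\mathrm{Sing}_P$ and $L$ both preserve weak equivalences, and both composites are connected to the identity by natural weak equivalences. They therefore induce mutually inverse equivalences of $\infty$-categorical localizations. By (Q3),
$$\mathrm{Top}^{\mathrm{ex}}_{/P}[W^{-1}]\simeq\mathcal Q_P[\text{equivalences}^{-1}]\simeq\mathrm{Str}_P .$$

Finally, let the poset vary. A map $P\to P'$ relabels each simplex or inner horn over $P$ as one over $P'$, without changing its underlying space. So realization, the singular functor, the unit, the counit and $G$ are functorial for squares covering arbitrary maps of posets. The maps (3) and (4) are natural for such squares, and each covers an identity of posets. The same argument, with the varying-poset form of (Q3), proves the second assertion. ∎
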